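\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{esint}
\usepackage{mathrsfs}
\usepackage[width=150mm,top=30mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\GM}{\operatorname{GM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Sobolev regularity of $\bv$ minimizers by mollification]{On the Sobolev regularity of $\bv$ minimizers\\ for non-autonomous functionals:\\ a proof by mollification}
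\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev regularity, linear growth functionals, mollification, singular set}
\subjclass[2020]{35B65, 49N60}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Fu\ss angel, Priyasad and Stephan on the higher gradient integrability of $\bv$ minimizers for convex integrands $F(x,\D u)$ of linear growth with H\"older dependence on $x$. It consists in comparing two mollifications of a minimizing sequence by convexity, and it yields a larger integrability exponent. The same comparison improves their bound on the dimension of the singular set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Linear growth integrals and their relaxation}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $u_0\in\sobo^{1,1}(\Omega;\R^N)$. We consider the functional
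\[
\mathscr F[v]:=\int_\Omega F(x,\D v)\dd x,\qquad v\in\mathscr D:=u_0+\sobo^{1,1}_0(\Omega;\R^N).
\]
The integrand $F\in\hold(\overline\Omega\times\R^{N\times n})$ is of class $\hold^2$ in its second variable. We assume that, for all $x,y\in\Omega$ and $z,\xi\in\R^{N\times n}$,
\begin{enumerate}[label=(\textbf{H\arabic*}),itemsep=1mm]
\item\label{H1} $c_0|z|-c_2\le F(x,z)\le c_1(1+|z|)$,
\item\label{H2} $\langle \D_z^2F(x,z)\xi,\xi\rangle\ge\lambda(1+|z|^2)^{-\mu/2}|\xi|^2$,
\item\label{H3} $|\D_zF(x,z)-\D_zF(y,z)|\le L|x-y|^\alpha$,
\end{enumerate}
where $c_0,c_1,\lambda,L>0$, $c_2\ge0$, $\mu>1$ and $0<\alpha<1$.

Under linear growth the infimum of $\mathscr F$ on $\mathscr D$ may fail to be attained. One therefore passes to the Lebesgue--Serrin extension
\begin{equation}\label{eq:relax}
\overline{\mathscr F}_{u_0}[u]:=\inf\Big\{\liminf_{j\to\infty}\mathscr F[v_j]:\ (v_j)_j\subset\mathscr D,\ v_j\to u\text{ in }\lebe^1(\Omega;\R^N)\Big\},\qquad u\in\bv(\Omega;\R^N).
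\end{equation}
Its minimizers in $\bv(\Omega;\R^N)$ are the \emph{generalized minimizers}, and they form the set $\GM(\mathscr F;u_0)$. They need not be unique, and a priori their derivatives are only measures.

\subsection{Context and main results}
For autonomous $\mu$-elliptic integrands, \textsc{Bildhauer} \cite{Bi} found one generalized minimizer of Sobolev class if $\mu<1+\frac2n$, or if $\mu\le3$ under a boundedness assumption. \textsc{Beck \& Schmidt} \cite{BS} introduced Ekeland's variational principle into the subject in order to reach all generalized minimizers. Their scheme also underlies the work of \textsc{Gmeineder \& Kristensen} \cite{GK} on symmetric gradients and that of \textsc{Beck, Gmeineder \& Sch\"affner} \cite{BGS} on $(1,q)$-growth. Recently, \textsc{Gmeineder} \cite{Gm} showed that Sobolev regularity can fail for $\mu>3$.

The non-autonomous case is due to \textsc{Fu\ss angel, Priyasad \& Stephan} \cite[Theorem 1.1]{FPS}. Assuming \ref{H1}--\ref{H3} and $\mu<1+\frac\alpha n$, they proved that every generalized minimizer lies in $\sobo^{1,p}_{\loc}$ for $1\le p<\frac{(3-\mu)n}{2n-\alpha}$. Their proof starts from area-strict approximation and Reshetnyak's theorems, and then combines vanishing viscosity with Ekeland's principle in $\sobo^{-1,1}$. The resulting Euler--Lagrange inequality is tested with second differences, and a Besov embedding concludes the argument. We need none of these tools to prove the following statement.

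\begin{theorem}[Sobolev regularity]\label{thm:sobolev}
Let $F$ satisfy \ref{H1}--\ref{H3} with $1<\mu<1+\frac\alpha n$. Then every $u\in\GM(\mathscr F;u_0)$ belongs to $\sobo^{1,p}_{\loc}(\Omega;\R^N)$ for all
\[
1\le p<p_*:=2-\mu+\frac\alpha n .
\]
\end{theorem}

This contains \cite[Theorem 1.1]{FPS}, because $p_*>1$, $\alpha<n$, and hence
\[
\frac{(3-\mu)n}{2n-\alpha}-1=\frac{n}{2n-\alpha}\,(p_*-1)<p_*-1 .
\]

The second result of \cite{FPS} concerns the singular set left by the partial regularity theorem of \textsc{Anzellotti \& Giaquinta} \cite{AG}. For Sobolev minimizers this set is described in \cite{FPS} as the set of non-Lebesgue points of the gradient. We adopt this description and write
\[
\operatorname{Sing}u:=\Omega\setminus\Big\{x_0\in\Omega:\ \lim_{r\searrow0}\fint_{\ball(x_0,r)}|\D u-z|\dd x=0\ \text{ for some }z\in\R^{N\times n}\Big\}.
\]
This set includes all points at which the mean oscillation of $\D u$ does not tend to zero. The bound in \cite[Theorem 1.3]{FPS} is $n-\frac\alpha2$, in the smaller range $\mu<\frac{3n}{3n-\alpha}$. The estimate behind Theorem \ref{thm:sobolev} gives more.

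\begin{theorem}[Dimension bound]\label{thm:dimension}
Under the hypotheses of Theorem \ref{thm:sobolev}, every $u\in\GM(\mathscr F;u_0)$ satisfies $\dim_{\mathscr H}(\operatorname{Sing}u)\le n-\alpha$.
\end{theorem}

\subsection{Main ideas of the proofs}
Mollifying a competitor at scale $\eps$ raises its energy by at most $C\eps^\alpha$. By convexity, two competitors with almost minimal energy have nearby gradients. For the mollifications $u_\delta$ and $u_\eps$ of a generalized minimizer, with $\delta\le\eps$, these two facts give the local estimate
\[
\int\frac{|\D u_\delta-\D u_\eps|^2}{(1+|\D u_\delta|+|\D u_\eps|)^\mu}\dd x\le C\eps^\alpha .
\]
On the other hand, $|\D u_\eps|$ is bounded by a number $t\sim\eps^{-n}$. Where $|\D u_\delta|>2t$, the integrand is therefore at least a multiple of $t^{2-\mu}$, so this set has measure at most $Ct^{-p_*}$. This weak type bound is uniform in $\delta$ and proves Theorem \ref{thm:sobolev}.

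The ingredients have well-known predecessors. Localized competitors of the form $v+\eta\,(Tv-v)$, with $T$ a translation, were combined with uniform convexity by \textsc{Savar\'e} \cite{Sa}. \textsc{Kristensen \& Mingione} \cite{KM1,KM2} obtained fractional differentiability from energy comparisons, without an Euler--Lagrange equation for the given functional. Playing the H\"older modulus of the coefficients against the supremum of a mollified gradient is the usual way to exclude the Lavrentiev phenomenon; see \textsc{Zhikov} \cite{Zh} and \textsc{Esposito, Leonetti \& Mingione} \cite{ELM}. That one can work with \eqref{eq:relax} in place of an integral representation is emphasized in \cite{BGS}. Finally, the passage from fractional differentiability to a dimension bound follows \textsc{Mingione} \cite{Mi}. What we add is the comparison of two mollification scales and the resulting level set estimate, which excludes the singular part of $\D u$ and gives higher integrability at once.

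\subsection{Organization of the paper}
Section \ref{sec:prelim} records elementary properties of the integrand and of generalized minimizers. Theorem \ref{thm:sobolev} is proved in Section \ref{sec:sobolev}, and Theorem \ref{thm:dimension} in Section \ref{sec:dimension}. Section \ref{sec:ext} contains two further consequences of the argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\mathscr L^n$ for Lebesgue measure and $(f)_U=\fint_Uf\dd x$ for mean values. An \emph{$\eps$-kernel} is a nonnegative function $\phi\in\hold_c^\infty(\ball(0,\eps))$ with $\int\phi\dd x=1$. For $a,b\in\R^{N\times n}$ we put
\[
Q(a,b):=\frac{|a-b|^2}{(1+|a|+|b|)^\mu}.
\]

\subsection{Properties of the integrand}
Subtracting $F(x,0)$ from $F(x,z)$ changes $\mathscr F$ and $\overline{\mathscr F}_{u_0}$ by the same finite constant. It also preserves \ref{H1}--\ref{H3}, up to the values of $c_1$ and $c_2$. So we assume from now on that $F(x,0)=0$.

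\begin{lemma}\label{lem:integrand}
For all $x,y\in\Omega$ and $a,b\in\R^{N\times n}$,
\begin{gather}
|F(x,a)-F(x,b)|\le c_1|a-b|,\qquad |F(x,a)-F(y,a)|\le L|x-y|^\alpha|a|,\label{eq:lip}\\
F(x,a)+F(x,b)-2F\Big(x,\frac{a+b}2\Big)\ge\frac\lambda4\,Q(a,b).\label{eq:midpoint}
\end{gather}
\end{lemma}

\begin{proof}
By convexity and \ref{H1}, $t\langle\D_zF(x,z),\xi\rangle\le c_1(1+|z+t\xi|)-F(x,z)$. Dividing by $t$ and letting $t\to\infty$ gives $|\D_zF|\le c_1$, which is the first bound in \eqref{eq:lip}. The second follows by integrating \ref{H3} along the segment from $0$ to $a$. By \ref{H2}, the function $t\mapsto F(x,(1-t)a+tb)-\frac\lambda2Q(a,b)t^2$ is convex on $[0,1]$. Its midpoint inequality is \eqref{eq:midpoint}.
\end{proof}

\subsection{Minimizing sequences}
Let $u\in\GM(\mathscr F;u_0)$ and $m:=\inf_{\mathscr D}\mathscr F$, which is finite by \ref{H1}. For each $v\in\mathscr D$, minimality and the choice of a constant sequence in \eqref{eq:relax} give $\overline{\mathscr F}_{u_0}[u]\le\overline{\mathscr F}_{u_0}[v]\le\mathscr F[v]$. Thus $\overline{\mathscr F}_{u_0}[u]\le m$, and by \eqref{eq:relax} we can pick $v_j\in\mathscr D$ with
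\begin{equation}\label{eq:sequence}
\|v_j-u\|_{\lebe^1(\Omega)}\le\frac1j,\qquad\mathscr F[v_j]\le m+\frac1j\qquad(j\in\N).
\end{equation}
By \ref{H1}, the sequence $(\D v_j)_j$ is bounded in $\lebe^1(\Omega;\R^{N\times n})$.

\section{Sobolev regularity -- Proof of Theorem \ref{thm:sobolev}}\label{sec:sobolev}

Fix $u\in\GM(\mathscr F;u_0)$, a ball $\ball\Subset\Omega$, a function $\eta\in\hold_c^\infty(\Omega;[0,1])$ with $\eta=1$ on $\ball$, and a number $0<\eps_0<\min\{1,\operatorname{dist}(\spt\eta,\partial\Omega)\}$. Constants $C$ may depend on these choices and on the data, but not on kernels, on their scales or on $j$.

\subsection{Comparison of two mollifications}

\begin{lemma}\label{lem:cost}
Let $v\in\mathscr D$ and let $\phi$ be an $\eps$-kernel with $\eps\le\eps_0$. Then $S_\phi v:=v+\eta\,(\phi*v-v)$ belongs to $\mathscr D$, and
\[
\mathscr F[S_\phi v]\le\mathscr F[v]+C\eps^\alpha\|\D v\|_{\lebe^1(\Omega)}
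\]
with $C$ independent of $v$.
\end{lemma}

\begin{proof}
The first claim holds because $\eta$ has compact support. We have
\[
\D S_\phi v=(1-\eta)\D v+\eta\,(\phi*\D v)+(\phi*v-v)\otimes\D\eta
\]
and $\|\phi*v-v\|_{\lebe^1(\spt\eta)}\le\eps\|\D v\|_{\lebe^1(\Omega)}$. Hence \eqref{eq:lip} and convexity yield
\begin{equation}\label{eq:split}
\mathscr F[S_\phi v]\le\int_\Omega(1-\eta)F(x,\D v)\dd x+\int_\Omega\eta\,F(x,\phi*\D v)\dd x+C\eps\|\D v\|_{\lebe^1(\Omega)} .
\end{equation}
By \eqref{eq:lip} and $F(x,0)=0$, we have $\eta(x)F(x,z)\le\eta(y)F(y,z)+C\eps^\alpha|z|$ whenever $x,y\in\Omega$ and $|x-y|<\eps$. Jensen's inequality and Fubini's theorem therefore give
\begin{align*}
\int_\Omega\eta\,F(x,\phi*\D v)\dd x
&\le\int_\Omega\int_\Omega\phi(x-y)\,\eta(x)F(x,\D v(y))\dd x\dd y\\
&\le\int_\Omega\eta(y)F(y,\D v(y))\dd y+C\eps^\alpha\|\D v\|_{\lebe^1(\Omega)} .
\end{align*}
In the last step we used that $\int_\Omega\phi(x-y)\dd x\le1$, with equality for $y\in\spt\eta$. Inserting this into \eqref{eq:split} and using $\eps\le\eps^\alpha$ finishes the proof.
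\end{proof}

\begin{prop}\label{prop:comparison}
For any two $\eps$-kernels $\phi,\psi$ with $\eps\le\eps_0$,
\[
\int_\ball Q(\phi*\D u,\psi*\D u)\dd x\le C\eps^\alpha .
\]
\end{prop}

\begin{proof}
Take $v_j$ from \eqref{eq:sequence}. The midpoint of $S_\phi v_j$ and $S_\psi v_j$ lies in $\mathscr D$, so its energy is at least $m$. We integrate \eqref{eq:midpoint} over $\Omega$ with $a=\D S_\phi v_j$ and $b=\D S_\psi v_j$. Since $Q\ge0$ and $\eta=1$ on $\ball$, Lemma \ref{lem:cost} and \eqref{eq:sequence} give
\[
\frac\lambda4\int_\ball Q(\phi*\D v_j,\psi*\D v_j)\dd x\le\mathscr F[S_\phi v_j]+\mathscr F[S_\psi v_j]-2m\le\frac2j+C\eps^\alpha .
\]
As $v_j\to u$ in $\lebe^1$, we have $\phi*\D v_j=\D(\phi*v_j)\to\phi*\D u$ uniformly on $\ball$, and likewise for $\psi$. It remains to let $j\to\infty$.
\end{proof}

\subsection{The level set estimate}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
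Let $\phi_\eps=\eps^{-n}\phi_1(\cdot/\eps)$ be a standard mollifier and put $u_\eps:=\phi_\eps*u$. With $A:=1+\|\phi_1\|_{\lebe^\infty}|\D u|(\Omega)$,
\begin{equation}\label{eq:sup}
|\D u_\eps|\le A\eps^{-n}\quad\text{on }\ball,\qquad0<\eps\le\eps_0 .
\end{equation}
Let $0<\delta\le\eps_0$ and $t\ge t_0:=A\eps_0^{-n}\ge1$. We claim that
\begin{equation}\label{eq:weak}
E:=\{x\in\ball:|\D u_\delta(x)|>2t\}\qquad\text{satisfies}\qquad\mathscr L^n(E)\le Ct^{-p_*},
\end{equation}
with $C$ independent of $\delta$ and $t$.

Choose $\eps:=(A/t)^{1/n}\le\eps_0$, so that $|\D u_\eps|\le t$ on $\ball$. If $\delta\ge\eps$, then $E$ is empty by \eqref{eq:sup}. If $\delta<\eps$, then both $\phi_\delta$ and $\phi_\eps$ are $\eps$-kernels. On $E$ we have
\[
|\D u_\delta-\D u_\eps|\ge\tfrac12|\D u_\delta|,\qquad1+|\D u_\delta|+|\D u_\eps|\le2|\D u_\delta| .
\]
Since $\mu<2$, it follows that $Q(\D u_\delta,\D u_\eps)\ge\frac1{16}t^{2-\mu}$ on $E$. Proposition \ref{prop:comparison} now gives
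\[
\mathscr L^n(E)\le Ct^{\mu-2}\eps^\alpha\le Ct^{\mu-2-\alpha/n},
\]
which is \eqref{eq:weak}.

The assumption $\mu<1+\frac\alpha n$ says precisely that $p_*>1$. For $1<p<p_*$, the layer cake formula and \eqref{eq:weak} show that
\[
\sup_{0<\delta\le\eps_0}\int_\ball|\D u_\delta|^p\dd x\le(2t_0)^p\mathscr L^n(\ball)+C\int_{t_0}^\infty t^{p-1-p_*}\dd t<\infty .
\]
Moreover, $u_\delta\to u$ in $\lebe^1(\ball;\R^N)$ as $\delta\searrow0$. By Poincar\'e's inequality, $(u_\delta)_\delta$ is bounded in the reflexive space $\sobo^{1,p}(\ball;\R^N)$, and so $u$ belongs to this space. The ball $\ball\Subset\Omega$ was arbitrary, and the case $p=1$ follows by inclusion.
\end{proof}

\section{Dimension bound -- Proof of Theorem \ref{thm:dimension}}\label{sec:dimension}

We use three standard facts, writing $\ball_r=\ball(x_0,r)$.
\begin{enumerate}[label=(\roman*),itemsep=1mm]
\item\label{F1} If $g\in\lebe^1(\R^n)$ and $0\le d<n$, then $r^{-d}\int_{\ball_r}|g|\dd x\to0$ as $r\searrow0$ for $\mathscr H^d$-almost every $x_0$; see \cite[Section 2.4.3]{EG}.
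\item\label{F2} If $0<\theta<1$, $q=\frac{2n}{n-\theta}$ and $w\in\lebe^2(\ball_r)$, then
\[
\Big(\fint_{\ball_r}|w-(w)_{\ball_r}|^q\dd x\Big)^{2/q}\le C(n,\theta)\,r^{\theta-n}\int_{\ball_r}\int_{\ball_r}\frac{|w(x)-w(y)|^2}{|x-y|^{n+\theta}}\dd x\dd y .
\]
This is the embedding $\sobo^{\theta/2,2}\hookrightarrow\lebe^q$ on the unit ball \cite[Theorem 6.7]{DPV}, combined with Jensen's inequality and scaling.
\item\label{F3} If $\fint_{\ball_r}|w-(w)_{\ball_r}|\dd x\le Cr^\gamma$ for some $\gamma>0$ and all small $r$, then $(w)_{\ball_r}$ converges as $r\searrow0$, and $x_0$ is a Lebesgue point of $w$. Indeed, $|(w)_{\ball_s}-(w)_{\ball_r}|\le2^nCr^\gamma$ for $\frac r2\le s\le r$, and this is summable over dyadic radii.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
We keep the notation of Section \ref{sec:sobolev} and put $f:=\D u$, which is a locally integrable function by Theorem \ref{thm:sobolev}. For $|h|<\eps_0$ and small $\delta$, apply Proposition \ref{prop:comparison} to the $(\delta+|h|)$-kernels $\phi_\delta$ and $\phi_\delta(\cdot+h)$. Letting $\delta\searrow0$, Fatou's lemma gives
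\begin{equation}\label{eq:translation}
\int_\ball Q(f(x),f(x+h))\dd x\le C|h|^\alpha .
\end{equation}
Let $0<\sigma<\alpha$, and choose $\theta$ with $\max\{\sigma,n(\mu-1)\}<\theta<\alpha$. By \eqref{eq:translation},
\[
g(x):=\int_{\{|h|<\eps_0\}}\frac{Q(f(x),f(x+h))}{|h|^{n+\theta}}\dd h
\]
is integrable over $\ball$. Hence, by \ref{F1}, $\mathscr H^{n-\sigma}$-almost every $x_0\in\ball$ satisfies
\begin{equation}\label{eq:good}
r^{\theta-n}\int_{\ball_r}\int_{\ball_r}\frac{Q(f(x),f(y))}{|x-y|^{n+\theta}}\dd x\dd y\le r^{\theta-n}\int_{\ball_r}g\dd x\le r^{\theta-\sigma}\qquad\text{for all small }r .
\end{equation}
It suffices to show that every such $x_0$ is a Lebesgue point of $f$. We then let $\sigma\nearrow\alpha$ and cover $\Omega$ by countably many balls.

We first bound the means of a power of $|f|$. Put $\kappa:=1-\frac\mu2\in(0,1)$ and $w:=(1+|f|)^\kappa\in\lebe^2(\ball)$. Since $t^\kappa-s^\kappa\le t^{\kappa-1}(t-s)$ for $0<s\le t$, we have
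\[
|w(x)-w(y)|^2\le4\,Q(f(x),f(y)).
\]
By \eqref{eq:good}, \ref{F2} and \ref{F3}, the means $\fint_{\ball_r}w^q\dd x$ stay bounded as $r\searrow0$. The choice $\theta>n(\mu-1)$ ensures that $\kappa q=\frac{(2-\mu)n}{n-\theta}>1$. So, with $p:=\min\{2,\kappa q\}>1$,
\begin{equation}\label{eq:means}
\limsup_{r\searrow0}\fint_{\ball_r}(1+|f|)^p\dd x<\infty .
\end{equation}

Now let $\tau:=1-\frac1p\in(0,\frac12]$. Because $\mu<2$,
\[
\frac{|a-b|}{1+|a|+|b|}\le\min\{1,Q(a,b)^{1/2}\}\le Q(a,b)^\tau .
\]
H\"older's inequality, \eqref{eq:means} and \eqref{eq:good} therefore yield, for small $r$,
\[
\fint_{\ball_r}\fint_{\ball_r}|f(x)-f(y)|\dd x\dd y\le C\Big(\fint_{\ball_r}\fint_{\ball_r}Q(f(x),f(y))\dd x\dd y\Big)^\tau\le Cr^{\tau(\theta-\sigma)},
\]
where $C$ may depend on $x_0$. By \ref{F3}, $x_0$ is a Lebesgue point of $f$.
\end{proof}

\section{Extensions}\label{sec:ext}

In the proof of Theorem \ref{thm:sobolev}, the dimension affects the exponents only through \eqref{eq:sup}. Any improvement of that bound thus improves the conclusion.

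\begin{prop}\label{prop:ext}
Let $F$ satisfy \ref{H1}--\ref{H3} and let $u\in\GM(\mathscr F;u_0)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mu<1+\frac\alpha n$, then $u\in\sobo^{1,p}_{\loc}(\Omega;\R^N)$ for all $1\le p<\frac{(2-\mu)n}{n-\alpha}$.
\item If $\mu<1+\alpha$ and $u$ is locally bounded, then $u\in\sobo^{1,p}_{\loc}(\Omega;\R^N)$ for all $1\le p<2-\mu+\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lem:cost} and Proposition \ref{prop:comparison} hold for every $\mu>1$. Suppose that $\mu<2$ and that \eqref{eq:sup} holds in the form $|\D u_\eps|\le A\eps^{-\beta}$, for some $A\ge1$ and $\beta>0$. Taking $t_0=A\eps_0^{-\beta}$ and $\eps=(A/t)^{1/\beta}$ in the proof of Theorem \ref{thm:sobolev}, we get $u\in\sobo^{1,p}(\ball;\R^N)$ whenever $1<p<2-\mu+\frac\alpha\beta$.

If $u$ is locally bounded, then $\beta=1$ is admissible, which proves (b). If $u\in\sobo^{1,r}_{\loc}$, then $\beta=\frac nr$ is admissible by H\"older's inequality. In case (a), the supremum $r_*>1$ of all such $r$ is therefore infinite or satisfies $r_*\ge2-\mu+\frac\alpha nr_*$. In both cases $r_*\ge\frac{(2-\mu)n}{n-\alpha}$.
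\end{proof}

The threshold $1+\alpha$ in (b) cannot be raised in general: for $n=N=1$ and $1+\alpha<\mu<2$, \cite[Example 4.1]{FPS} provides a bounded generalized minimizer with a jump. We do not address the endpoints $\mu=1+\frac\alpha n$ and $\mu=1+\alpha$, nor the optimality of the integrability exponents and of the bound $n-\alpha$.

\end{document}
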